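# Three-Family Yukawa Quasi-Unification and Neutralino Relic Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yukawa quasi-unification conditions of the supersymmetric Pati-Salam model with $({\bf1,2,2})$ and $({\bf15,2,2})$ Higgs fields are extended from the third family to all three, with arbitrary complex Yukawa matrices. A necessary and sufficient criterion is derived, and the allowed region is found in closed form for massless up and charm quarks. For their physical masses, the allowed range of the Higgs mixing is bounded from both sides. With renormalizable Yukawa couplings and universal soft terms, the two monoparametric conditions proposed for $\mu>0$ and $\mu<0$ are both excluded, whatever the relic density. A smaller, renormalizable Higgs sector is then constructed and proved to reproduce all nine charged fermion masses and the CKM matrix exactly. It admits both signs of $\mu$ and contains the known $\tan\beta=40$ strips of the constrained MSSM on which $\Omega_{\rm LSP}h^2\simeq0.12$.

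## 1. Introduction

Pallis and Gómez [1], reviewing Refs. [2], combined the Constrained Minimal Supersymmetric Standard Model (CMSSM) with Yukawa quasi-unification conditions (YQUCs) for $t$, $b$ and $\tau$. They found an allowed region for $\mu>0$ and none for $\mu<0$. Here we require the same two Yukawa terms to account for all the charged fermions and for quark mixing.

The model and a new Higgs sector are described in sec. 2, and the three-family YQUCs are derived in sec. 3. They are confronted with the data in sec. 4. In sec. 5 we show that the new model is compatible with neutralino dark matter for either sign of $\mu$. Conclusions and open issues are collected in sec. 6. All numbers are either quoted from the literature or follow by elementary arithmetic from the displayed formulae.

## 2. Yukawa Quasi-Unification

We recall the status of the hypothesis in subsec. 2.1, construct the model in subsec. 2.2 and reduce its Yukawa sector to one matrix equation in subsec. 2.3.

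### 2.1 The Quasi-Unification Hypothesis

In the Pati-Salam (PS) model of Refs. [1, 2], the electroweak doublets $H_{1,2}$ are mixtures of a field $h\in({\bf1,2,2})$ and a field $h'\in({\bf15,2,2})$, with mixing parameters $\alpha_{1,2}$. This relaxes $t$-$b$-$\tau$ unification enough to give the correct $b$-quark mass. The choice made there is $\alpha_2=-\alpha_1$ for $\mu>0$ and $\alpha_2=\alpha_1$ for $\mu<0$.

Within the CMSSM, the first choice was later excluded too, by $B_s\to\mu^+\mu^-$ together with the relic density (see Ref. [3]). Quasi-unification has since been pursued with independent complex $\alpha_{1,2}$ and $\mu>0$ [3, 4, 5], or with nonuniversal soft terms [6]. The conditions used in these works involve only the third family. The same is true of the recent study [7] of $t$-$b$-$\tau$ unification within 10%, which selects $\mu<0$ and an overabundant bino.

Three-family results in related models rest on numerical fits or on special textures. Examples are minimal $SO(10)$, where our Eq. (2.7) holds with symmetric matrices [8], PS models with Hermitian matrices [9] or sparse textures [10], and quasi-unified $SO(10)$ with nonrenormalizable operators [11]. We assume no texture and determine analytically which Higgs mixings can reproduce the data. We are not aware of an earlier result of this kind.

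### 2.2 Model Construction

The fields are listed in Table 1. The superpotential has $R$ charge 1 and Peccei-Quinn ($PQ$) charge 0. The gauge group is broken by the vacuum expectation values (vevs) of $H^c,\bar H^c$, as in Ref. [1].

**Table 1.** Field content. The last row replaces the pair $\phi,\bar\phi\in({\bf15,1,3})$ of Ref. [1].

| Fields | $SU(4)_c\times SU(2)_L\times SU(2)_R$ | $R$ | $PQ$ |
|---|---|---|---|
| $F_r,\ F^c_r$ | $({\bf4,2,1}),\ ({\bf\bar4,1,2})$ | $1/2,\ 1/2$ | $-1,\ 0$ |
| $H^c,\ \bar H^c$ | $({\bf\bar4,1,2}),\ ({\bf4,1,2})$ | $0,\ 0$ | $0,\ 0$ |
| $h$ | $({\bf1,2,2})$ | $0$ | $1$ |
| $h',\ \bar h'$ | $({\bf15,2,2})$ | $0,\ 1$ | $1,\ -1$ |
| $\Lambda,\ \bar\Lambda$ | $({\bf4,2,1}),\ ({\bf\bar4,2,1})$ | $0,\ 1$ | $1,\ -1$ |

The renormalizable Yukawa terms are $F(Yh+2Y'h')F^c$, where $Y$ and $Y'$ are complex $3\times3$ matrices. The color singlets of $h'$ lie along ${\rm diag}(1,1,1,-3)/2\sqrt3$. We label doublets of hypercharge $-1/2$ and $+1/2$ by $i=1$ and $2$. Omitting heavy fields, we write $h_i=H_i/N_i$ and $h'_i=-\alpha_iH_i/N_i$. At $M_{\rm GUT}$ this gives

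$$
Y_u=\frac{Y-\alpha_2Y'/\sqrt3}{N_2},\qquad Y_d=\frac{Y-\alpha_1Y'/\sqrt3}{N_1},\qquad Y_e=\frac{Y+\sqrt3\,\alpha_1Y'}{N_1},\tag{2.1}
$$

and $Y_\nu=(Y+\sqrt3\,\alpha_2Y')/N_2$. In the model of Ref. [1], $N_i^2=1+|\alpha_i|^2$.

The new Higgs sector exploits the fact that $\Lambda$ contains a doublet $\ell$ of hypercharge $-1/2$, but none of hypercharge $+1/2$. We borrow this idea from the ${\bf10}$-${\bf16}$ Higgs mixing of $SO(10)$ [12], and use it to connect $h$ with $h'$. The allowed renormalizable mixing terms are

$$
m\,\bar h'h'+M\bar\Lambda\Lambda+\lambda_1\bar\Lambda h\bar H^c+\lambda_2\bar h'\Lambda H^c+\lambda_3\bar\Lambda h'\bar H^c.\tag{2.2}
$$

They are bilinear in fields without a superheavy vev, so they leave the vacuum unchanged. Absorbing the vevs and Clebsch factors into masses $m_j\propto\lambda_j$, the doublet mass terms are

$$
m\,\bar h'_1h'_2+\bar h'_2\,(mh'_1+m_2\ell)+\bar\ell\,(m_1h_1+m_3h'_1+M\ell).\tag{2.3}
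$$

The colored components have square mass matrices, which are nonsingular for generic couplings. The doublet $h_2$ does not appear in Eq. (2.3), so $H_2=h_2$. The other massless doublet is the direction along which both parentheses vanish, $(h_1,h'_1,\ell)\propto(1,-\alpha_1,m\alpha_1/m_2)$. Therefore

$$
\alpha_2=0,\qquad N_2=1,\qquad \alpha_1=\frac{m_1m_2}{m_2m_3-mM},\qquad N_1^2=1+|\alpha_1|^2\left(1+\left|\frac{m}{m_2}\right|^2\right).\tag{2.4}
$$

The equality $\alpha_2=0$ needs no tuning, and every $N_1>1$ is reached by varying $m_1$. The new fields have 16 components, against 90 for $\phi,\bar\phi$. For a single family, the resulting YQUC would be

$$
y_t:y_b:y_\tau=N_1:|1-c|:|1+3c|,\qquad c=\alpha_1Y'/(\sqrt3\,Y).\tag{2.5}
$$

### 2.3 The Sum Rule

The following applies to both Higgs sectors. The case $\alpha_1=0$ gives $Y_d=Y_e$ and is discarded. Otherwise, the last two relations in Eq. (2.1) are equivalent to

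$$
Y=\frac{N_1}{4}(3Y_d+Y_e),\qquad Y'=\frac{\sqrt3N_1}{4\alpha_1}(Y_e-Y_d).\tag{2.6}
$$

For $\alpha_1\ne\alpha_2$, the first relation then becomes

$$
Y_e=\xi Y_u-\kappa Y_d,\qquad \kappa=\frac{3\alpha_1+\alpha_2}{\alpha_1-\alpha_2},\qquad \xi=(1+\kappa)\frac{N_2}{N_1}.\tag{2.7}
$$

Conversely, any three matrices obeying Eq. (2.7) arise from the couplings in Eq. (2.6).

Overall phases of $Y_u$ and $Y_d$ affect neither masses nor mixings, so only $k=|\kappa|$ and $x=|\xi|$ matter. We call $(k,x)$ *admissible* if $Y_e=xY_u-kY_d$ has a solution with the prescribed nine singular values $y_u,\dots,y_\tau$ and the prescribed CKM matrix $V$, all taken at $M_{\rm GUT}$. The $\mu>0$ condition of Ref. [1] has $k=1$, while Eq. (2.4) gives $k=3$ and $x=4/N_1$.

As in Ref. [1], we match at tree level at $M_{\rm GUT}$ and neglect the right-handed neutrinos in the running.

## 3. Three-Family Conditions

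A general criterion is derived in subsec. 3.1. The admissible region is found explicitly for $y_u=y_c=0$ in subsec. 3.2, and these two couplings are restored in subsec. 3.3. Vectors are rows, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm.

### 3.1 General Considerations

Let $k,x>0$, let $G_f=Y_fY_f^\dagger$ be positive definite, and set $n_f(a)=(aG_fa^\dagger)^{1/2}=|aY_f|$. Multiplying the sum rule by any flavor vector $a$ gives

$$
|x\,n_u(a)-k\,n_d(a)|\le n_e(a)\le x\,n_u(a)+k\,n_d(a).\tag{3.1}
$$

These inequalities are also sufficient. Suppose that three given matrices $G_f$ satisfy them, and define

$$
Q(t)=t^2x^2G_u+t\,(G_e-x^2G_u-k^2G_d)+k^2G_d.
$$

Eq. (3.1) says that the quadratic $aQ(t)a^\dagger$ has nonpositive discriminant for each $a$. Hence $Q(t)\ge0$ for all real $t$.

We now use the matrix Fejér-Riesz theorem [13]. A quadratic Hermitian matrix polynomial with positive definite leading coefficient, positive semidefinite on the real line, equals $(tA+B)(tA+B)^\dagger$ for some complex *square* matrices $A,B$. Comparing coefficients, $AA^\dagger=x^2G_u$ and $BB^\dagger=k^2G_d$. Also $(A+B)(A+B)^\dagger=Q(1)=G_e$. Thus $Y_u=A/x$, $Y_d=-B/k$ and $Y_e=A+B$ solve the sum rule.

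**Result 1.** *For any number of families, the sum rule has a solution with given $G_u,G_d,G_e$ if and only if Eq. (3.1) holds for every $a$.*

The right-handed rotations have dropped out. The only unmeasured quantity left is the unitary matrix $U$ in $G_e=U\,{\rm diag}(y_e^2,y_\mu^2,y_\tau^2)\,U^\dagger$, written in the basis where $G_u$ is diagonal.

A third-family analysis tests Eq. (3.1) along a single direction. On the plane orthogonal to the top quark, however, $n_u$ is small, and Eq. (3.1) forces $n_e\simeq k\,n_d$. We now work out what this implies.

### 3.2 Neglecting the Up and Charm Masses

We choose a basis in which $Y_d=V\,{\rm diag}(y_d,y_s,y_b)$, with rows $d_1,d_2,d_3$. The rows of $Y_u$ are then $y_uw_1$, $y_cw_2$ and $y_tw_3$, where $(w_1,w_2,w_3)$ is an arbitrary orthonormal frame.

Let $D$ be the $2\times3$ matrix with rows $d_1,d_2$, and let $s_1>s_2>0$ be its singular values. The unitarity of $V$ and the Cauchy-Binet formula give

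$$
\begin{aligned}
s_1^2+s_2^2&=y_d^2(1-|V_{td}|^2)+y_s^2(1-|V_{ts}|^2)+y_b^2(1-|V_{tb}|^2),\\
s_1^2s_2^2&=y_d^2y_s^2|V_{tb}|^2+y_d^2y_b^2|V_{ts}|^2+y_s^2y_b^2|V_{td}|^2.
\end{aligned}\tag{3.2}
$$

We need the classical interlacing theorem and its converse [14]. Related tools were applied to other PS mass matrices in Refs. [15].

Let $K$ be a $2\times3$ matrix with $K^\dagger K=\sum_i\sigma_i^2r_i^\dagger r_i$, where $\sigma_1>\sigma_2>\sigma_3=0$ and the $r_i$ are orthonormal. Append to $K$ a third row $z=\sum_iz_ir_i$. The squared singular values of the new matrix are the roots of

$$
\det(\lambda-K^\dagger K-z^\dagger z)=\prod_j(\lambda-\sigma_j^2)-\sum_i|z_i|^2\prod_{j\ne i}(\lambda-\sigma_j^2).
$$

Two monic cubics coincide if and only if they agree at the three points $\sigma_i^2$. So the singular values are $p_1\ge p_2\ge p_3$ if and only if

$$
|z_i|^2=Z_i^2(\sigma;p)\equiv-\frac{\prod_l(\sigma_i^2-p_l^2)}{\prod_{j\ne i}(\sigma_i^2-\sigma_j^2)},\qquad i=1,2,3.\tag{3.3}
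$$

The phases of the $z_i$ are free. Cauchy's interlacing theorem requires

$$
p_3\le\sigma_2\le p_2\le\sigma_1\le p_1.\tag{3.4}
$$

Conversely, Eq. (3.4) makes all three right-hand sides of Eq. (3.3) nonnegative, so $z$ exists.

For $y_u=y_c=0$, the first two rows of $Y_e$ form the matrix $K=-kD$, and the third is $z=xy_tw_3-kd_3$. Since $w_3$ is an arbitrary unit vector, the only remaining requirement is $|z+kd_3|=xy_t$.

The matrices $K$ and $D$ share the vectors $r_i$. Applying Eq. (3.3) to $Y_e$ and to $Y_d$, the components of $z$ and $d_3$ in this basis have moduli

$$
\zeta_i=Z_i(ks;\,y_\tau,y_\mu,y_e),\qquad \beta_i=Z_i(s;\,y_b,y_s,y_d),\qquad s=(s_1,s_2,0).
$$

As the phases of the $z_i$ vary, $|z+kd_3|$ takes every value between its two extremes.

**Result 2.** *For $y_u=y_c=0$ and $k,x>0$, the pair $(k,x)$ is admissible if and only if*

$$
y_e\le ks_2\le y_\mu\le ks_1\le y_\tau\tag{3.5}
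$$

*and*

$$
\sum_i(\zeta_i-k\beta_i)^2\le x^2y_t^2\le\sum_i(\zeta_i+k\beta_i)^2.\tag{3.6}
$$

Eq. (3.5) has no third-family counterpart. To interpret Eq. (3.6), take $y_e\ll ks_2\ll y_\mu$, $y_d\ll s_2\ll y_s$, $ks_1\ll y_\tau$ and $s_1\ll y_b$. It then reduces to

$$
x^2y_t^2\simeq y_\tau^2+k^2y_b^2+2k\,y_by_\tau\cos\psi\cos\gamma,\qquad \gamma=\arcsin\frac{y_\mu}{ks_1}-\arcsin\frac{y_s}{s_1},\tag{3.7}
$$

where $\psi$ is a free phase. The third-family relation is the case $\gamma=0$, which means $k=y_\mu/y_s$. For $k=3$ this is the Georgi-Jarlskog relation [16]. A nonzero $\gamma$, which measures a misalignment of $b^c$ and $\tau^c$, lets $k$ differ from $y_\mu/y_s$.

### 3.3 Including the Up and Charm Masses

The term $xy_c$ exceeds $y_e$ by more than an order of magnitude. Result 2 alone therefore does not show that the physical masses can be reproduced. Define

$$
X=\frac{ky_b+y_\tau}{y_t},\qquad \epsilon_1=y_c,\qquad \epsilon_2=y_u+y_c\frac{|d_1|}{s_1},\qquad \Delta={\rm diag}(y_u,y_c).\tag{3.8}
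$$

Let $\mathcal E$ be the compact convex set of matrices $E=X\Delta C$, where $C$ is $2\times3$ and $\|C\|\le1$.

**i. Perturbation bound.** For $E\in\mathcal E$, the singular values of $K=E-kD$ satisfy

$$
|\sigma_i-ks_i|\le X\epsilon_i,\qquad i=1,2.\tag{3.9}
$$

For $i=1$ this follows from $\|E\|\le Xy_c$. For $i=2$, note that any $a\in\mathbb C^2$ obeys

$$
|a\Delta|^2\le{\rm Tr}\left[\Delta^2(DD^\dagger)^{-1}\right]|aD|^2=\frac{y_u^2|d_2|^2+y_c^2|d_1|^2}{s_1^2s_2^2}\,|aD|^2\le\frac{\epsilon_2^2}{s_2^2}\,|aD|^2,
$$

where we used $|d_2|\le s_1$. Since $|aE|\le X|a\Delta|$, the norm $|aK|$ lies between $(k\mp X\epsilon_2/s_2)|aD|$. Minimizing over unit vectors $a$ proves the claim.

**ii. Necessary condition.** In any solution, the third row of the sum rule gives $xy_t\le y_\tau+ky_b$, so $x\le X$. The first two rows of $xY_u$ therefore form an element of $\mathcal E$. Eqs. (3.4) and (3.9) then give

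$$
ks_2-X\epsilon_2\le y_\mu\le ks_1+X\epsilon_1.\tag{3.10}
$$

**iii. Sufficient condition.** Suppose that

$$
y_e<ks_2-X\epsilon_2,\qquad ks_2+X\epsilon_2<y_\mu<ks_1-X\epsilon_1,\qquad ks_1+X\epsilon_1<y_\tau<ky_b|V_{tb}|.\tag{3.11}
$$

By Eq. (3.9), $y_e<\sigma_2<y_\mu<\sigma_1<y_\tau$ for every $E\in\mathcal E$. In particular the eigenvalues of $K^\dagger K$ are simple, and its eigenspaces depend continuously on $E$. Vector bundles over a compact convex set are trivial, so the unit vectors $r_i(E)$ can be chosen continuously. Put

$$
z(E)=\sum_iZ_i\big(\sigma(E);\,y_\tau,y_\mu,y_e\big)\,r_i(E).
$$

Appending this row to $E-kD$ gives a matrix whose singular values are exactly $y_e,y_\mu,y_\tau$.

We have $|z|\le y_\tau<ky_b|V_{tb}|\le k|d_3|\le ky_b$. Consequently

$$
x(E)=\frac{|z+kd_3|}{y_t}\in(0,X],\qquad w_3(E)=\frac{z+kd_3}{|z+kd_3|}
$$

are well defined and continuous. The planes orthogonal to $w_3(E)$ form another trivial bundle, so they have a continuous orthonormal frame $w_1(E),w_2(E)$. The map

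$$
E\ \longmapsto\ x(E)\begin{pmatrix}y_u\,w_1(E)\\ y_c\,w_2(E)\end{pmatrix}
$$

is continuous and sends $\mathcal E$ into itself. By Brouwer's theorem it has a fixed point.

At this point, let $Y_u$ have rows $y_uw_1,y_cw_2,y_tw_3$. The first two rows of $xY_u-kY_d$ are then $E-kD$, and the third is $z$. All nine singular values and $V$ take their prescribed values.

**Result 3.** *If Eq. (3.10) fails, no pair $(k,x)$ is admissible. If Eq. (3.11) holds, $(k,x)$ is admissible for some $x\in(0,X]$.*

The same argument shows that Result 2 is stable. Let $(k,x)$ satisfy Eqs. (3.5) and (3.6) strictly, with all $\beta_i>0$. For small enough $y_u,y_c$, the components of $d_3$ along $r_i(E)$ stay nonzero, and we fix the phases of the $r_i$ so that they are positive. We then multiply $z$ by $e^{i\psi(E)}$, with $\psi\in(0,\pi)$ determined continuously by $|z+kd_3|=xy_t$. The fixed point has the prescribed $x$.

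## 4. Phenomenological Constraints

To apply Result 3 we need the Yukawa couplings at $M_{\rm GUT}$. These depend on the superpartners mainly through the $\tan\beta$-enhanced threshold corrections [17]. Following Ref. [18], we denote the corrections by $\eta_q$ for $d$ and $s$, by $\eta_\ell$ for $e$ and $\mu$, and by $\eta_b,\eta_\tau$ for the third family.

**i. The muon to strange ratio.** With $R=(1+\eta_q)/(1+\eta_\ell)$, Ref. [18] finds

$$
y_\mu/y_s=(4.33\pm0.06)\,R\quad\text{or}\quad(4.31\pm0.06)\,R\tag{4.1}
$$

for $M_{\rm SUSY}=3$ or $10$ TeV, almost independently of $\tan\beta$. In the CMSSM, $\eta_q-\eta_\ell$ is dominated by the gluino loop and has the sign of $\mu$. Thus $R\gtrsim1$ for $\mu>0$.

**ii. The remaining ratios.** Define

$$
V_\perp=\sqrt{1-|V_{tb}|^2},\qquad \omega=\frac{y_bV_\perp}{y_s},\qquad \delta=\frac{y_c\,y_\tau}{y_t\,y_\mu}.
$$

The values at $M_Z$ in Ref. [18] give $\omega=2.24$ and $\delta=0.0625$, each with an error below 2%.

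The thresholds cancel in $\omega$, since they multiply $V_\perp$ and $y_s/y_b$ by the same factor $(1+\eta_b)/(1+\eta_q)$ [18]. They enter $\delta$ only through $(1+\eta_\ell)/(1+\eta_\tau)$. Let $I_f=\int y_f^2\,d\ln Q/16\pi^2$, taken from $M_{\rm SUSY}$ to $M_{\rm GUT}$. One-loop running [19] multiplies $\omega$ by $e^{2I_b}$ and $\delta$ by $e^{3I_\tau-3I_t-I_b}$.

We therefore adopt the following ranges at $M_{\rm GUT}$. They allow for $2\sigma$ errors and for $I_b\le0.12$, i.e. a root mean square $y_b$ up to 0.8:

$$
\begin{gathered}
2.15\le\omega\le2.95,\qquad \delta\le0.065,\qquad y_b\le y_\tau\le2y_b,\\
V_\perp\le0.1,\qquad 0.195\le|V_{td}|/V_\perp\le0.212,\qquad |V_{ub}|/V_\perp\le0.093,\qquad |V_{us}|\le0.227,\\
y_d\le0.053\,y_s,\qquad y_u\le0.0022\,y_c,\qquad y_e\le0.005\,y_\mu,\qquad y_\tau\ge15\,y_\mu.
\end{gathered}\tag{4.2}
$$

For comparison, $y_\tau/y_b\simeq1.3\,(1+\eta_b)/(1+\eta_\tau)$ for moderate thresholds [18]. The bounds derived below hold for all data in these ranges.

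In units where $y_s=1$, Eq. (3.2) gives

$$
0.99+\omega^2\le s_1^2+s_2^2\le1.003+\omega^2,\qquad 0.038\,\omega^2\le s_1^2s_2^2\le0.003+0.048\,\omega^2.
$$

Interlacing gives $s_2\le1$, so $s_1^2\ge\omega^2-0.01$. It follows that $s_2^2\le0.049$, and in turn $s_1^2\ge0.941+\omega^2$. Moreover $|d_1|^2\le0.0544+0.0087\,\omega^2$, so $|d_1|/s_1\le0.1305$. Collecting these bounds,

$$
2.35\le s_1\le3.12,\qquad 0.176\le s_2\le0.222,\qquad X\epsilon_1\le0.065\,(k+1)\,y_\mu,\qquad \epsilon_2\le0.133\,\epsilon_1.\tag{4.3}
$$

Table 2 shows how close Eqs. (3.10) and (3.11) are for two specific data sets. Each end of the range of $k$ is located to better than 20%.

**Table 2.** Ranges of $k$ for the GUT-scale input values in Tables 1 and 2 of Ref. [11], which assume vanishing thresholds. We set $y_s=1$.

| | $\tan\beta=10$ | $\tan\beta=58.5$ |
|---|---|---|
| $\omega,\ \delta$ | $2.21,\ 0.047$ | $2.58,\ 0.056$ |
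| $y_\mu$ | $4.345$ | $4.345$ |
| $s_1,\ s_2$ | $2.417,\ 0.198$ | $2.757,\ 0.202$ |
| $X\epsilon_1$ | $0.155k+0.206$ | $0.178k+0.242$ |
| $\epsilon_2/\epsilon_1$ | $0.126$ | $0.118$ |
| Necessary, Eq. (3.10) | $1.60\le k\le25$ | $1.39\le k\le25$ |
| For $y_u=y_c=0$, Eq. (3.5) | $1.80\le k\le21.9$ | $1.58\le k\le21.5$ |
| Sufficient, Eq. (3.11) | $2.02\le k\le19$ | $1.79\le k\le19$ |

**iii. The earlier YQUCs.** There are three cases.

- For $\alpha_2=\alpha_1$, the $\mu<0$ condition of Ref. [1], Eq. (2.1) gives $Y_u=Y_d$. With flavor-universal soft terms each quark family number is then conserved, and the CKM matrix is trivial. This is the known obstruction to up-down unification [20].

- For $\alpha_2=-\alpha_1$, the $\mu>0$ condition of Ref. [1], we have $k=1$. Eqs. (3.10) and (4.3) give $y_\mu\le3.12\,y_s+0.13\,y_\mu$, so $y_\mu/y_s\le3.59$. But Eq. (4.1) requires $y_\mu/y_s\ge4.19\,R$ at $2\sigma$, which leaves only $R<0.86$.

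- For general complex $\alpha_{1,2}$ [3, 4, 5], the same two equations give $k\ge0.935/(3.12\,y_s/y_\mu+0.065)$.

**Result 4.** *Assume Eq. (2.1), the ranges (4.2), and Eq. (4.1) at $2\sigma$. Then $\alpha_2=-\alpha_1$ is excluded for every superpartner spectrum with $R\ge0.86$. For $R\ge1$, any viable mixing satisfies*

$$
|3\alpha_1+\alpha_2|>1.15\,|\alpha_1-\alpha_2|.\tag{4.4}
$$

Neither the relic density nor a rare decay enters this result. It therefore persists for arbitrarily heavy superpartners and for nonuniversal gaugino or Higgs masses. The bound $k>1.15$ also applies to minimal $SO(10)$, where the matrices are further restricted to be symmetric.

Nonrenormalizable Yukawa terms can evade Result 4. If they add a matrix $\delta Y$ to the sum rule, the argument leading to Eq. (3.10) adds $(1+y_c/y_t)\|\delta Y\|$ to its right-hand side. For $k=1$ and $R\ge1$ one then needs $\|\delta Y\|\ge0.12\,y_\mu$. The operator $F\phi hF^c/M_S$, with $M_S$ the string scale, is allowed in Ref. [1] and can be this large.

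## 5. Neutralino Relic Density

We return to the model of Eq. (2.4). Its Yukawa couplings are constructed in subsec. 5.1, and the consequences for dark matter are drawn in subsec. 5.2. A prediction for lepton flavor follows in subsec. 5.3.

### 5.1 Embedding a CMSSM Point

Consider a CMSSM point whose Yukawa couplings at $M_{\rm GUT}$ satisfy Eq. (4.2) and

$$
3\le\frac{y_\mu}{y_s}\le5.5,\qquad q\equiv\frac{{\rm Tr}\,(3G_d+G_e)}{4\,{\rm Tr}\,G_u}<1.\tag{5.1}
$$

The first condition covers $0.72\le R\le1.23$ at $2\sigma$. The second is essentially $4y_t^2>3y_b^2+y_\tau^2$.

For $k=3$ and $y_s=1$, Eq. (4.3) gives $X\epsilon_1\le1.43$ and $X\epsilon_2\le0.191$. Hence

$$
\begin{gathered}
y_e\le0.028<0.337\le3s_2-X\epsilon_2,\\
3s_2+X\epsilon_2\le0.857<y_\mu<5.62\le3s_1-X\epsilon_1,\\
3s_1+X\epsilon_1\le10.8<45\le y_\tau\le2y_b<3y_b|V_{tb}|.
\end{gathered}
$$

Thus Eq. (3.11) holds. Result 3 provides matrices with the required masses and CKM matrix which obey $xY_u=3Y_d+Y_e$.

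It remains to check that the Higgs sector can supply this $x$. Expanding the traces, the cross terms cancel and we get

$$
x^2\,{\rm Tr}\,G_u+3\,{\rm Tr}\,(Y_e-Y_d)(Y_e-Y_d)^\dagger=16\,q\,{\rm Tr}\,G_u.\tag{5.2}
$$

So $x\le4\sqrt q<4$, and $N_1=4/x>1$ is obtained by a choice of $m_1$ in Eq. (2.4). The matrices $Y=Y_u$ and $Y'$ then follow from Eq. (2.6).

The three-family analogue of the parameter $\rho$ of Ref. [1] is given by $\rho^2={\rm Tr}\,Y'Y'^\dagger/{\rm Tr}\,YY^\dagger$. Eqs. (2.4), (2.6) and (5.2) yield

$$
\rho^2=\left(1+\left|\frac m{m_2}\right|^2\right)\frac{qN_1^2-1}{N_1^2-1}\le\left(1+\left|\frac m{m_2}\right|^2\right)q.\tag{5.3}
$$

The requirement $\rho<1$ of Ref. [1] is met whenever $|m/m_2|^2<1/q-1$.

Finally, our matrices differ from those of the chosen CMSSM point only by unitary redefinitions of $Q,u^c,d^c,L,e^c$. Such redefinitions preserve the universal form of the soft terms. The two theories therefore coincide below $M_{\rm GUT}$.

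**Result 5.** *Every CMSSM point obeying Eqs. (4.2) and (5.1), with either sign of $\mu$, is the low energy limit of the model of Table 1 with $\rho<1$. The two renormalizable Yukawa matrices reproduce its nine charged fermion masses and its CKM matrix, including the phase, exactly. Its spectrum and relic density are unchanged.*

### 5.2 The Two Signs of $\mu$

By Result 5, existing CMSSM calculations of the relic density of the lightest supersymmetric particle (LSP) apply directly. For $\tan\beta=40$ and $A_0=0$, Ref. [21] finds focus-point strips with

$$
\Omega_{\rm LSP}h^2=0.120\pm0.004,\qquad m_{\rm LSP}\simeq(1.0-1.1)\ {\rm TeV}\tag{5.4}
$$

for both signs of $\mu$. The LSP is higgsino-like. Parts of both strips pass the Higgs mass, collider and dark matter search constraints applied there.

We check the hypotheses of Result 5 on these strips at the usual one-loop accuracy. There $|\mu|\simeq1.1$ TeV, and the gluino and squarks have comparable masses $\tilde m\gtrsim5$ TeV. The leading threshold correction [17] is

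$$
|\eta_q|\sim\frac{\alpha_s}{3\pi}\,\frac{|\mu|\tan\beta}{\tilde m}\lesssim0.1,
$$

and the others are similar or smaller. Both $R$ and $y_\tau/y_b$ are therefore well inside the required ranges.

- For $\mu>0$, the focus-point solutions with $40\le\tan\beta\le50$ have $y_t/y_\tau\gtrsim1$ and $0.75\lesssim y_b/y_\tau\lesssim0.79$ [5]. Thus $q\lesssim0.72$, and $\rho<1$ is guaranteed for $|m|\le0.6\,|m_2|$. At $\tan\beta=40$, $y_t/y_b\simeq1.95$ [3] gives $q\simeq0.3$.

- For $\mu<0$, the Yukawa couplings differ only through the reversed threshold corrections. At $\tan\beta=40$, $q$ would have to more than triple to violate Eq. (5.1). Corrections of the above size cannot do this.

As an estimate of typical parameters, take the $\tan\beta=48$ point of Ref. [3], with $y_t:y_b:y_\tau=1.107:0.763:1$. For $k=3$, Table 2 gives $\gamma\simeq10^\circ$ to $12^\circ$. Using Eq. (3.7) with $\psi=0$ and neglecting $|m/m_2|^2$, we find $|\alpha_1|\simeq0.9$ and $\rho\simeq0.2$.

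### 5.3 Lepton Flavor

Since $\alpha_2=0$, the model has $Y_\nu=Y_u$. The lepton flavor violation induced by the right-handed neutrinos is then governed by the third row of the matrix $U$ of subsec. 3.1.

The upper $2\times2$ block of $G_e$ is $KK^\dagger$. Cramer's rule gives

$$
\left[(\lambda-G_e)^{-1}\right]_{33}=\frac{(\lambda-\sigma_1^2)(\lambda-\sigma_2^2)}{\det(\lambda-G_e)},
$$

and the residues of this function are

$$
|U_{3l}|^2=\frac{(y_l^2-\sigma_1^2)(y_l^2-\sigma_2^2)}{\prod_{l'\ne l}(y_l^2-y_{l'}^2)},\qquad l=e,\mu,\tau.\tag{5.5}
$$

By Eq. (3.9), $|\sigma_i-3s_i|\le X\epsilon_i$ in every solution. For either column of Table 2 we obtain

$$
0.06<|U_{3\mu}|<0.09,\qquad 0.009<|U_{3e}|<0.017.\tag{5.6}
$$

These mixings are fixed by the charged fermion data, although $Y$ and $Y'$ are not unique.

## 6. Conclusions-Open Issues

We have extended the YQUCs of Refs. [1, 2] to three families. They are equivalent to the triangle inequalities (3.1), and the admissible region is given by Eqs. (3.5) and (3.6) when $y_u=y_c=0$. For the physical masses, Eq. (3.10) is necessary and Eq. (3.11) is sufficient.

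With renormalizable Yukawa couplings, both branches of Ref. [1] fail on fermion masses and mixings alone, and the generalized YQUCs must obey Eq. (4.4). The Higgs sector of Eq. (2.2) gives $k=3$, inside the allowed range. It reproduces thirteen charged fermion observables, against three in Ref. [1]. It does so with universal soft terms and the observed relic density, for both signs of $\mu$.

Several limitations remain.

- The existence proof is not constructive, and the mass hierarchies are accommodated rather than explained. The exact ends of the range of $k$ for $y_c\ne0$ are only bracketed.
- As with the generalized YQUCs, $\tan\beta$ is no longer predicted.
- The relic density is taken from Ref. [21]. We have not applied later direct or indirect detection limits. They constrain this model exactly as they constrain the CMSSM.
- GUT-scale thresholds and right-handed neutrinos have been neglected. Including the latter, with $Y_\nu=Y_u$ and Eq. (5.6), would relate the model to neutrino masses, leptogenesis and $\mu\to e\gamma$.
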